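\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\let\phi\varphi
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title[A short proof of sharp isoperimetric comparison]{A short proof of the sharp isoperimetric comparison on spaces with lower Ricci bounds}
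\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonelli, Pasqualetto, Pozzetta and Semola proved that the isoperimetric profile of an $\RCD(K,N)$ space $(X,\dist,\haus^N)$, whose unit balls have volume bounded away from zero, satisfies $-I''I\ge K+(I')^2/(N-1)$ in the viscosity sense.

We give a short proof in which isoperimetric regions, limits at infinity and Laplacians do not appear. We minimize $\meas(A^r)-\lambda\meas(A)$ among compact subsets of a fixed compact set, where $A^r$ is the $r$-neighbourhood of $A$, and we estimate the larger neighbourhoods of a minimizer. Curvature enters through the standard localization theorem for $1$-Lipschitz functions.

The same proof gives the inequality, wherever the profile is positive, on every essentially non-branching $\CD(K,N)$ space, with no assumption on the reference measure or on the volume of unit balls.
\end{abstract}

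\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The isoperimetric profile under lower Ricci bounds}

The isoperimetric profile of a metric measure space $(X,\dist,\meas)$ is the function
\[
I(v):=\inf\{\Per(E)\,:\,E\subset X,\ \meas(E)=v\}\,,\qquad v\in(0,\meas(X))\,.
\]
On a compact Riemannian manifold, a lower bound on the Ricci curvature forces $I$ to satisfy a second order differential inequality \cite{BP,Gallot,Bayle}. The classical proof takes an isoperimetric region, appeals to the regularity of its boundary, and computes the second variation of the area along its parallel sets. On a non-compact space there may be no isoperimetric region to start from, and on a non-smooth space the second variation formula is not available. Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS} overcame both obstacles by means of a substantial amount of geometric measure theory on $\RCD$ spaces. The purpose of this note is to show that both can be avoided.

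\subsection*{Main results}

A function $\phi$ \emph{touches $f$ from below at $v$} if $\phi$ is $C^2$ near $v$, $\phi\le f$ near $v$, and $\phi(v)=f(v)$. As in \cite{APPS}, an inequality for $f$ holds \emph{in the viscosity sense} if every such $\phi$ satisfies it at the touching point. The statement we reprove is \cite[Theorem 1.1]{APPS}.

\begin{theorem}\label{thm:main}
Let $K\in\R$, $N>1$, and let $(X,\dist,\haus^N)$ be an $\RCD(K,N)$ space with $\haus^N(B_1(x))\ge v_0>0$ for all $x\in X$. Then $I$ is positive and continuous on $(0,\haus^N(X))$ and, setting $\psi:=I^{\frac{N}{N-1}}$, we have
\[
-I''I\ge K+\frac{(I')^2}{N-1}\qquad\text{and}\qquad -\psi''\ge\frac{KN}{N-1}\,\psi^{\frac{2-N}{N}}
\]
in the viscosity sense on $(0,\haus^N(X))$.
\end{theorem}

Positivity and continuity are classical, and they are the only point where we use the non-collapsing assumptions. The differential inequalities follow from a more general result.

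\begin{theorem}\label{thm:general}
Let $K\in\R$, $1<N<\infty$, and let $(X,\dist,\meas)$ be an essentially non-branching $\CD(K,N)$ space. If $\phi$ touches $I$ from below at $v\in(0,\meas(X))$ and $I(v)>0$, then
\begin{equation}\label{eq:goal}
-\phi''(v)\phi(v)\ge K+\frac{\phi'(v)^2}{N-1}\,.
\end{equation}
\end{theorem}

\subsection*{Strategy of the proof}

The proof rests on two observations.

The first is that \eqref{eq:goal} needs only an upper bound for the volume of the \emph{outer} parallel sets of an almost optimal set. This in turn needs only an \emph{upper} bound for the mean curvature, which is what minimality under \emph{inward} perturbations provides. Hence we may confine all competitors to a compact set, and existence is no longer an issue.

The second is that the perimeter can be replaced by the difference quotient $\meas(A^r\setminus A)/r$, where $A^r$ is the $r$-neighbourhood of $A$. After adding a Lagrange multiplier, we are led to minimize
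\[
\meas(A^r)-\lambda\,\meas(A)\,,\qquad \lambda\approx 1+\phi'(v)\,r\,.
\]
This functional involves only volumes, so its first variation requires no regularity. Disintegrate $\meas$ along the geodesics that leave a minimizer $A$, and call $h_\alpha$ the resulting densities. Pushing $A$ inwards along any family of these geodesics shows that
\begin{equation}\label{eq:introEL}
h_\alpha(r)\le\lambda\,h_\alpha(0)\qquad\text{for almost every $\alpha$}\,.
\end{equation}
This is a finite difference form of the mean curvature bound. Since each $h_\alpha$ is a $\CD(K,N)$ density, \eqref{eq:introEL} gives a sharp upper bound for $\meas(A^t)$ when $t\ge r$ (Theorem \ref{thm:growth}). The inequality $\phi\le I$ gives a lower bound for the same quantity. We let $r\to0$, compare the two bounds for small $t$, and obtain \eqref{eq:goal}.

\subsection*{Comparison with the previous literature}

Before \cite{APPS}, the inequality was known on non-compact manifolds under additional assumptions at infinity \cite{MN}, and the concavity of $I$ had been obtained for non-negative Ricci curvature in \cite{ABFP}. The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{APPS}, which the surveys \cite{Poz,Ant} also follow. It combines:
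\begin{itemize}
\item the asymptotic mass decomposition of \cite{ANP}, which finds isoperimetric regions in pointed Gromov--Hausdorff limits at infinity;
\item the topological regularity of isoperimetric regions \cite{APP};
\item the viscosity theory of Laplacian bounds and their propagation under the Hopf--Lax transform \cite{MS} (see also \cite{GMS});
\item the structure theory and the Gauss--Green formulae for sets of finite perimeter \cite{BPS};
\item the localization theorem \cite{CM17,CM20}.
\end{itemize}
We keep only the last item. That theorem applies to every $1$-Lipschitz function and carries no information on mean curvature; this information is \eqref{eq:introEL}, which we prove directly. The two-sided Laplacian comparison for isoperimetric regions \cite[Theorem 1.2]{APPS}, which is the main tool there and has independent interest, is neither used nor reproved here.

At the volumes where $I>0$, Theorem \ref{thm:general} answers the part of \cite[Question 1.4]{APPS} about the profile of essentially non-branching spaces, as well as the question in \cite{Ant} about manifolds with $\inf_x\haus^N(B_1(x))=0$. It is also asked in \cite{Ant} whether non-compact manifolds can be treated without the $\RCD$ theory. They can, since our argument never leaves the given space and localization on manifolds is available from \cite{Kla}.

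Several of our ingredients have antecedents. Confining the competitors, at the price of a one-sided bound on the mean curvature, is a device used by Kleiner \cite{Kle}. Minimizers of Minkowski type perimeters at a fixed scale are studied in $\R^n$ in \cite{CDNV}, and Lemma \ref{lem:mink} is essentially contained in \cite{ADG}. Passing to an extremal subset, whose growth at one scale controls its growth at larger scales, is the idea of Petridis' proof of Pl\"unnecke's inequality \cite{Pet}. The perturbation in Section \ref{sec:growth} is borrowed from the proof of mass balance along transport rays \cite{EG,Kla}, and it is akin to the sliding of level sets in \cite{MS,APPS}. Heintze--Karcher inequalities were derived from localization in \cite{Ket}.

\section{Preliminaries}

From now on $(X,\dist,\meas)$ is an essentially non-branching $\CD(K,N)$ space, with $K\in\R$, $1<N<\infty$ and, as usual, $\operatorname{supp}\meas=X$. Such a space is proper and geodesic \cite{Stu}, and $\meas$ is finite on bounded sets. Every $\RCD(K,N)$ space belongs to this class \cite{RS}.

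\subsection{Perimeter and neighbourhoods}

Let $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/\dist(x,y)$. The perimeter $\Per(E)$ of a Borel set $E$ is the infimum of $\liminf_n\int\lip f_n\di\meas$ over all sequences of locally Lipschitz functions $f_n\to\chi_E$ in $L^1_{\rm loc}$, see \cite{Mir}. For $A\subset X$ and $r>0$ we write
\[
\dist_A:=\dist(\cdot,A)\,,\qquad A^r:=\{\dist_A<r\}\,,\qquad M_r(A):=\frac{\meas(A^r\setminus A)}{r}\,.
\]
The \emph{$r$-hull} of a compact set $A$ is the compact set $\{\dist_{X\setminus A^r}\ge r\}$. It is the largest set whose $r$-neighbourhood is contained in $A^r$. In particular it contains $A$, it has the same $r$-neighbourhood as $A$, and it coincides with its own $r$-hull.

The following lemma is all that the proof of Theorem \ref{thm:general} needs to know about the perimeter.

\begin{lemma}\label{lem:mink}
\leavevmode
\begin{enumerate}
\item If $I(v)<\infty$, there are compact sets $E_i$ and radii $r_i\downarrow0$ such that $\meas(E_i)\to v$ and $\limsup_iM_{r_i}(E_i)\le I(v)$.
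\item Let $\phi$ be continuous with $0<\phi\le I$ on an interval $U\subset(0,\meas(X))$. If $A$ is compact, $t>0$ and $\meas(A),\meas(A^t)\in U$, then
\[
\int_{\meas(A)}^{\meas(A^t)}\frac{\di w}{\phi(w)}\ge t\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\eps\in(0,1/2)$ and a set $E$ with $\meas(E)=v$ and $\Per(E)<I(v)+\eps$. There is a compactly supported Lipschitz function $f:X\to[0,1]$ with
\[
\|f-\chi_E\|_{L^1}<\eps^2\,,\qquad\int\lip f\di\meas<I(v)+\eps\,.
\]
Indeed, truncate the functions in the definition of $\Per(E)$ and multiply them by a compactly supported $1$-Lipschitz cut-off equal to $1$ on a large ball $B$. In the limit, this changes each of the two quantities by at most $\meas(E\setminus B)$ in the unfavourable direction.

Let $f_r(x):=\sup_{B_r(x)}f$. For $r\le1$ the functions $(f_r-f)/r$ are uniformly bounded and vanish outside a fixed bounded set, and their upper limit as $r\to0$ is at most $\lip f$. The compact sets $E_s:=\{f\ge s\}$, $s>0$, satisfy $(E_s)^r\subset\{f_r\ge s\}$. Hence, by Fatou's lemma, for all small $r$ we have
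\[
\int_0^1M_r(E_s)\di s\le\int\frac{f_r-f}{r}\di\meas<I(v)+\eps\,.
\]
Thus some $s\in(\eps,1-\eps)$ satisfies $M_r(E_s)\le(I(v)+\eps)/(1-2\eps)$. Moreover $|f-\chi_E|\ge\eps$ on $E_s\triangle E$, so $|\meas(E_s)-v|<\eps$. It remains to let $\eps\to0$.

(2) Let $s\in(0,t)$ be a differentiability point of the monotone function $V(s):=\meas(A^s)$. The functions $\min\{1,(s-\dist_A)_+/\eps\}$ converge to $\chi_{A^s}$ in $L^1$ as $\eps\to0$. Their slope is at most $1/\eps$, and it vanishes outside $\{s-\eps\le\dist_A\le s\}$, a set of measure $V(s)-V(s-\eps)$. Therefore
\[
V'(s)\ge\Per(A^s)\ge\phi(V(s))\,.
\]
If $\Phi$ is a primitive of $1/\phi$, then $\Phi\circ V$ is non-decreasing and has derivative at least $1$ almost everywhere in $(0,t)$. The claim follows.
\end{proof}

\subsection{One-dimensional densities}

Put $k:=K/(N-1)$. Let $\cos_k$ and $\sin_k$ solve $y''+ky=0$ with $(y(0),y'(0))=(1,0)$ and $(0,1)$, respectively. For $c\in\R$ let
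\[
j_c:=\cos_k+\frac{c}{N-1}\sin_k\,.
\]
We call $T>0$ \emph{admissible for $c$} if $j_c>0$ on $[0,T]$. In this case $kT^2<\pi^2$, so $\sin_k>0$ on $(0,T]$ and $T$ is admissible for all larger values of $c$. On $[0,T]$ we define the model Jacobian $J_c:=j_c^{N-1}$. It is non-decreasing in $c$, and
\begin{equation}\label{eq:J}
J_c(0)=1\,,\qquad J_c'(0)=c\,,\qquad J_c''(0)=\frac{N-2}{N-1}c^2-K\,.
\end{equation}

A \emph{$\CD(K,N)$ density} on an open interval $(a,b)$ is a positive continuous function $h$ such that $\rho:=h^{1/(N-1)}$ satisfies
\begin{equation}\label{eq:CD}
\sin_k(t_2-t_0)\,\rho(t_1)\ge\sin_k(t_2-t_1)\,\rho(t_0)+\sin_k(t_1-t_0)\,\rho(t_2)
\end{equation}
whenever $a<t_0<t_1<t_2<b$ and $k(t_2-t_0)^2<\pi^2$. We always set $h:=0$ outside $(a,b)$, endpoints included.

\begin{lemma}\label{lem:1D}
Let $T$ be admissible for $c$, let $0<r<T$, and let $h$ be a $\CD(K,N)$ density on $(a,b)$.
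\begin{enumerate}
\item If $b\ge r$, then $h(t)\le C\int_0^rh$ for every $t\in(r-T,0]$, where $C=C(K,N,r,T)$.
\item If $a<r<b$ and $h(r)\le J_c(r)h(0)$, then
\begin{equation}\label{eq:1D}
\int_0^th\le\frac{\int_0^tJ_c}{\int_0^rJ_c}\int_0^rh\qquad\text{for every $t\in[r,T]$}\,.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $t>a$. In \eqref{eq:CD} take $t_0=t$ and $t_1=s\in(0,r)$, drop the last term, and let $t_2\uparrow r$. This gives $\rho(s)\max_{[0,T]}\sin_k\ge\sin_k(r-s)\rho(t)$. Raise to the power $N-1$ and integrate in $s$.

(2) The assumptions force $h(0)>0$, so $a<0$. The function $j_c$ satisfies \eqref{eq:CD} with equality. Hence, for $z:=\rho/j_c$ and $t_0<t_1<t_2$ in $[0,T]\cap(a,b)$, the value $z(t_1)$ is at least a convex combination, with positive weights, of $z(t_0)$ and $z(t_2)$. Since $z(r)\le z(0)$, the triples $(0,s,r)$ and $(0,r,s)$ show that $z\ge z(r)$ on $[0,r]$ and $z\le z(r)$ on $[r,T]$. In other words, with $\kappa:=z(r)^{N-1}$, we have $h\ge\kappa J_c$ on $[0,r]$ and $h\le\kappa J_c$ on $[r,T]$. This implies \eqref{eq:1D}.
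\end{proof}

\subsection{Localization}

Given a $1$-Lipschitz function $u:X\to\R$, let
\[
R(x):=\{y\in X\,:\,|u(x)-u(y)|=\dist(x,y)\}\,.
\]
We need the localization theorem only in the case where the transport set of $u$ is the whole space.

\begin{theorem}\label{thm:loc}
Assume that $R(x)\ne\{x\}$ for every $x\in X$. There are a finite measure space $(Q,\qq)$ and, for every $\alpha\in Q$, an isometric embedding $\gamma_\alpha:(a_\alpha,b_\alpha)\to X$ with $u(\gamma_\alpha(t))=t$ and a $\CD(K,N)$ density $h_\alpha$ on $(a_\alpha,b_\alpha)$, with the following properties. Call \emph{needle} the image $X_\alpha$ of $\gamma_\alpha$, and let $\meas_\alpha:=(\gamma_\alpha)_\sharp(h_\alpha\di t)$.
\begin{enumerate}
\item For every Borel set $S$, the map $\alpha\mapsto\meas_\alpha(S)$ is measurable and $\meas(S)=\int_Q\meas_\alpha(S)\di\qq(\alpha)$.
\item For every measurable $Q'\subset Q$, the set $\bigcup_{\alpha\in Q'}X_\alpha$ is $\meas$-measurable.
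\item If $x\in X_\alpha$, then $R(x)=\overline{X_\alpha}$, and this set meets no other needle.
\end{enumerate}
\end{theorem}

This is \cite[Theorems 3.4 and 3.6]{CM20}, after \cite{Kla,CM17}; we have discarded a negligible family of rays and the endpoints of the others. The equality $R(x)=\overline{X_\alpha}$ is the maximality of almost every ray \cite[Theorem 7.10]{CMi}, see also \cite{Li} for spaces of infinite measure. On $\RCD(K,N)$ spaces it also follows at once from the fact that geodesics do not branch \cite{Deng}.

Notice that $\alpha\mapsto h_\alpha(t)$ is measurable for every $t$, because $h_\alpha(t)$ is the limit as $n\to\infty$ of the smaller of $n\,\meas_\alpha(\{t-1/n<u<t\})$ and $n\,\meas_\alpha(\{t<u<t+1/n\})$.

\section{The neighbourhoods of inward minimizing sets}\label{sec:growth}

In this section we prove a Heintze--Karcher inequality at a fixed scale $r$. The usual upper bound $c$ on the mean curvature is replaced by the assumption that small inward perturbations do not decrease $\meas(A^r)-J_c(r)\meas(A)$.

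\begin{theorem}\label{thm:growth}
Let $T$ be admissible for $c\in\R$ and let $0<r<T$. Let $A$ be a non-empty compact set which coincides with its $r$-hull and satisfies $A^r\ne X$. Assume that, for some $\eps>0$,
\begin{equation}\label{eq:inward}
\meas(A^r\setminus D^r)\le J_c(r)\,\meas(A\setminus D)\qquad\text{for all compact $D\subset A$ with $\meas(A\setminus D)<\eps$}\,.
\end{equation}
Then
\begin{equation}\label{eq:growth}
\meas(A^t\setminus A)\le\frac{\int_0^tJ_c}{\int_0^rJ_c}\,\meas(A^r\setminus A)\qquad\text{for every $t\in[r,T]$}\,.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We choose the needles. Let $Y:=X\setminus A^r$ and
\[
u:=\dist_A\quad\text{on $Y$}\,,\qquad u:=r-\dist_Y\quad\text{on $A^r$}\,.
\]
The function $u$ is $1$-Lipschitz. Indeed, a geodesic from $x\in Y$ to $y\in A^r$ contains a point $z$ with $\dist_A(z)=r$, and then
\[
0\le u(x)-u(y)=\dist_A(x)-\dist_A(z)+\dist_Y(y)\le\dist(x,z)+\dist(z,y)=\dist(x,y)\,.
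\]
Since $A$ coincides with its $r$-hull,
\begin{equation}\label{eq:levels}
A=\{u\le0\}\,,\qquad A^t=\{u<t\}\quad\text{for $t\ge r$}\,.
\end{equation}
If $x\in Y$ and $y$ is a nearest point of $A$, then $u(x)-u(y)\ge u(x)=\dist(x,y)$, so $y\in R(x)$ and $u(y)=0$. Likewise, if $x\in A^r$ and $y$ is a nearest point of $Y$, then $y\in R(x)$ and $u(y)=r$. Hence Theorem \ref{thm:loc} applies to $u$, and its item (3) gives
\begin{equation}\label{eq:long}
b_\alpha\ge r\quad\text{for every $\alpha$}\,,\qquad a_\alpha\le0\quad\text{whenever $b_\alpha>r$}\,.
\end{equation}

\medskip
\textbf{Step 2.} We claim that
\begin{equation}\label{eq:EL}
h_\alpha(r)\le J_c(r)\,h_\alpha(0)\qquad\text{for $\qq$-a.e.\ $\alpha$}\,.
\end{equation}
Suppose that the set $Q'$ where the inequality fails has positive measure. For $\alpha\in Q'$ we have $h_\alpha(r)>0$, that is, $a_\alpha<r<b_\alpha$. Thus $\{u>r\}\cap\bigcup_{\alpha\in Q'}X_\alpha$ has positive measure, and it contains a compact set $Z$ with $\meas(Z)>0$. Let $Q_Z\subset Q'$ be the set of indices of the needles that meet $Z$, and define
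\[
g(x):=\min_{y\in Z}\,\{\dist(x,y)+u(x)-u(y)\}\,.
\]
Then $g$ is continuous and non-negative, and $u-g$ is $1$-Lipschitz. If $g(x)=0$, then $R(x)$ meets $Z$. By Theorem \ref{thm:loc}(3),
\begin{equation}\label{eq:g}
g=0\ \text{ on $X_\alpha\cap\{u\le r\}$ if $\alpha\in Q_Z$}\,,\qquad g>0\ \text{ on $X_\alpha$ if $\alpha\notin Q_Z$}\,.
\end{equation}
In particular $Q_Z=\{\alpha:\meas_\alpha(\{g=0\})>0\}$ is measurable, and $\qq(Q_Z)>0$ because $\meas(Z)>0$.

We now push $A$ inwards by $\delta>0$ along these needles. Let
\[
u_\delta:=\max\{u,\,u-g+\delta\}\,,\qquad D_\delta:=\{u_\delta\le0\}\,.
\]
The set $D_\delta$ is a compact subset of $A$, and $(D_\delta)^r\subset\{u_\delta<r\}$ since $u_\delta$ is $1$-Lipschitz. By \eqref{eq:levels},
\begin{equation}\label{eq:incl}
A^r\setminus(D_\delta)^r\supset\{r-\delta<u<r,\ g=0\}\,,\qquad A\setminus D_\delta\subset S_\delta:=\{-\delta<u\le0,\ g<\delta\}\,.
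\end{equation}
The first inclusion, \eqref{eq:g} and Fatou's lemma give
\begin{equation}\label{eq:gain}
\liminf_{\delta\to0}\frac{\meas(A^r\setminus(D_\delta)^r)}{\delta}\ge\int_{Q_Z}h_\alpha(r)\di\qq(\alpha)\,.
\end{equation}
Next, for every $\alpha$ we have
\[
\lim_{\delta\to0}\frac{\meas_\alpha(S_\delta)}{\delta}=h_\alpha(0)\chi_{Q_Z}(\alpha)\,.
\]
Indeed, if $a_\alpha\ge0$ both sides vanish, while if $a_\alpha<0$ this follows from \eqref{eq:g} and the continuity of $h_\alpha$ and $g\circ\gamma_\alpha$ at $0$. Moreover, by \eqref{eq:long} and Lemma \ref{lem:1D}(1), for $\delta<T-r$ we have $\meas_\alpha(S_\delta)/\delta\le C\meas_\alpha(A^r\setminus A)$, which is an integrable function of $\alpha$. The second inclusion in \eqref{eq:incl} and dominated convergence yield
\begin{equation}\label{eq:loss}
\limsup_{\delta\to0}\frac{\meas(A\setminus D_\delta)}{\delta}\le\int_{Q_Z}h_\alpha(0)\di\qq(\alpha)<\infty\,.
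\end{equation}
In particular \eqref{eq:inward} applies to $D_\delta$ for small $\delta$. Together with \eqref{eq:gain} and \eqref{eq:loss}, it gives
\[
\int_{Q_Z}h_\alpha(r)\di\qq(\alpha)\le J_c(r)\int_{Q_Z}h_\alpha(0)\di\qq(\alpha)<\infty\,.
\]
This is impossible, since $Q_Z\subset Q'$ and $\qq(Q_Z)>0$. So \eqref{eq:EL} holds.

\medskip
\textbf{Step 3.} Almost every $h_\alpha$ satisfies \eqref{eq:1D}. This is trivial if $b_\alpha=r$, and if $b_\alpha>r$ it follows from \eqref{eq:long}, \eqref{eq:EL} and Lemma \ref{lem:1D}(2). Integrating in $\alpha$ and using \eqref{eq:levels}, we obtain \eqref{eq:growth}.
\end{proof}

\section{Concavity properties of the isoperimetric profile}

\subsection{The sharp differential inequality}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $P:=\phi(v)=I(v)$ and $H:=\phi'(v)$. Choose $\sigma>0$ such that $\phi$ is $C^2$ and $0<\phi\le I$ on $U:=(v-\sigma,v+\sigma)\subset(0,\meas(X))$. Then choose $T$ admissible for $H$ and so small that $P\int_0^TJ_{H+1}<\sigma$.

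Fix $c\in(H,H+1)$. Since $c>\phi'(v)$, there is $v_1\in(v-\sigma,v)$ such that
\begin{equation}\label{eq:strict}
\phi(w)>P+c(w-v)\qquad\text{for every $w\in[v_1,v)$}\,.
\end{equation}

\medskip
\textbf{Step 1.} We set up the minimization. Let $E_i$ and $r_i<T$ be given by Lemma \ref{lem:mink}(1), and let $c_i:=(J_c(r_i)-1)/r_i$, so that $c_i\to c$. We minimize
\[
F_i(D):=\frac{\meas(D^{r_i})-J_c(r_i)\meas(D)}{r_i}=M_{r_i}(D)-c_i\,\meas(D)
\]
among the compact subsets $D$ of the $r_i$-hull of $E_i$ such that $\meas(D)\ge v_1$. For large $i$ this class contains $E_i$. Under Hausdorff convergence of compact sets, $\meas(D)$ is upper semicontinuous and $\meas(D^{r_i})$ is lower semicontinuous. So the class is compact, by Blaschke's theorem, and $F_i$ is lower semicontinuous on it. Let $A_i$ be a minimizer. Its $r_i$-hull is again a minimizer, so we may assume that $A_i$ coincides with it.

\medskip
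\textbf{Step 2.} We show that, along a subsequence,
\begin{equation}\label{eq:almostopt}
\meas(A_i)\to v\,,\qquad\limsup_iM_{r_i}(A_i)\le P\,.
\end{equation}
We have $v_1\le\meas(A_i)\le\meas(E_i^{r_i})\to v$, so we may assume that $\meas(A_i)\to w\in[v_1,v]$. From $F_i(A_i)\le F_i(E_i)$ we get
\[
\limsup_iM_{r_i}(A_i)\le P+c(w-v)\,.
\]
In particular $\meas(A_i^{r_i})\to w$ as well. Then Lemma \ref{lem:mink}(2), with $t=r_i$, gives
\[
\liminf_iM_{r_i}(A_i)\ge\phi(w)\,.
\]
By \eqref{eq:strict}, these two inequalities force $w=v$, and \eqref{eq:almostopt} follows.

\medskip
\textbf{Step 3.} We pass to the limit. For large $i$ we have $A_i^{r_i}\ne X$ and $\meas(A_i)>v_1$. By minimality, $A_i$ satisfies \eqref{eq:inward} with $r=r_i$ and $\eps=\meas(A_i)-v_1$. Since $r_i^{-1}\int_0^{r_i}J_c\to1$, Theorem \ref{thm:growth} and \eqref{eq:almostopt} give
\[
\limsup_i\meas(A_i^t)\le W_c(t):=v+P\int_0^tJ_c<v+\sigma\qquad\text{for every $t\in(0,T]$}\,.
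\]
Applying Lemma \ref{lem:mink}(2) to $A_i$ and letting $i\to\infty$, we find $\int_v^{W_c(t)}\di w/\phi(w)\ge t$. As $T$ does not depend on $c$, we may let $c\downarrow H$. With $W:=W_H$, we obtain
\begin{equation}\label{eq:final}
\int_0^t\frac{W'(s)}{\phi(W(s))}\di s\ge t\qquad\text{for every $t\in(0,T]$}\,.
\end{equation}
By \eqref{eq:J}, the function $G:=W'-\phi\circ W$ satisfies $G(0)=G'(0)=0$ and
\[
G''(0)=PJ_H''(0)-\phi''(v)P^2-PH^2=P\Big(-\phi''(v)\phi(v)-K-\frac{H^2}{N-1}\Big)\,.
\]
If $G''(0)$ were negative, the integrand in \eqref{eq:final} would be less than $1$ for all small $s>0$, a contradiction. Hence $G''(0)\ge0$, which is \eqref{eq:goal}.
\end{proof}

\subsection{The non-collapsed case}

It remains to check that, in the setting of Theorem \ref{thm:main}, the profile is positive and continuous. This is well known, see \cite{Gallot,MFN,ANP}, and we include an argument for completeness.

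\begin{lemma}\label{lem:pos}
Under the assumptions of Theorem \ref{thm:main}, $I$ is finite, positive and continuous.
\end{lemma}

\begin{proof}
Write $\meas=\haus^N$, and let $C$ denote constants depending only on $K,N,v_0$. We use the following standard consequences of the Bishop--Gromov and Bishop inequalities \cite{Stu,DPG}. Spheres are negligible. Balls of bounded radius have bounded perimeter, so that $I$ is locally bounded. For $s\le1$ we have $\meas(B_s(x))\ge s^N/C$ and $\Per(B_s(x))\le Cs^{N-1}$. We also use the local Poincar\'e inequality \cite{Raj}, in the form
\begin{equation}\label{eq:rel}
\min\{\meas(B_s(x)\cap E),\meas(B_s(x)\setminus E)\}\le Cs\Per(E,B_{2s}(x))\qquad\text{for $s\le1$}\,,
\end{equation}
where $\Per(E,\cdot)$ is the perimeter measure.

Let $E$ have volume $v$ and finite perimeter, and let $s\le1$. Since $X$ is connected, the continuous function $x\mapsto\meas(B_s(x)\cap E)/\meas(B_s(x))$ either takes the value $1/2$ or stays on one side of it. In the latter case we sum \eqref{eq:rel} over a maximal $s$-separated set of centres, for which the balls $B_{2s}$ have bounded overlap. Thus one of the following holds:
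\begin{itemize}
\item[a)] $E$ fills exactly half of the volume of some ball $B_s(x)$;
\item[b)] $\min\{v,\meas(X)-v\}\le Cs\Per(E)$.
\end{itemize}
Taking $s=1$, and using \eqref{eq:rel} in case a), we get $I(v)\ge\min\{v_0,v,\meas(X)-v\}/C>0$.

Now let $v,w$ range in a compact subinterval of $(0,\meas(X))$. If $s$ is small, uniformly in $v$, every $E$ of volume $v$ with $\Per(E)\le I(v)+1$ falls under case a). The sets $E\cup B_\tau(x)$ and $E\setminus B_\tau(x)$, for $0\le\tau\le s$, attain every volume $w$ with $|w-v|\le s^N/C$, and their perimeter is at most $\Per(E)+Cs^{N-1}$. Hence $I(w)\le I(v)+Cs^{N-1}$ for such $w$. Exchanging $v$ and $w$ gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:pos} and Theorem \ref{thm:general} give everything except the inequality for $\psi$. Let $p\ge N$ and let $\xi$ touch $I^{\frac{p}{p-1}}$ from below at $v$. Since $I(v)>0$, the function $\phi:=\xi^{\frac{p-1}{p}}$ touches $I$ from below at $v$. By \eqref{eq:goal}, at the point $v$ we have
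\[
-\xi''=\frac{p}{p-1}\,\xi^{\frac{2-p}{p}}\Big(-\phi''\phi-\frac{(\phi')^2}{p-1}\Big)\ge\frac{p}{p-1}\,\xi^{\frac{2-p}{p}}\Big(K+\Big(\frac1{N-1}-\frac1{p-1}\Big)(\phi')^2\Big)\,.
\]
The choice $p=N$ is the inequality for $\psi$. The other values of $p$ give the additional inequalities stated in \cite[Theorem 4.4]{APPS}.
\end{proof}

\end{document}
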